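# A short proof of the pointwise entangled ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisner and Kunszenti-Kovács proved almost everywhere convergence of the entangled averages $\frac1N\sum_{n\le N}T_a^nA_{a-1}T_{a-1}^n\cdots A_0T_0^nf$ of Dunford–Schwartz operators under a twisted compactness condition. We give a short proof of their theorem, including the formula for the limit. Once the last factor $T_a^n$ is removed, all the summands are dominated by a single $L^p$ function. This gives a Banach principle for entangled averages, so only stable vectors and eigenvectors need to be considered. The iterated splittings, almost periodic sequences and weighted ergodic theorems of the earlier proofs are not needed.

## 1. The theorem and earlier work

Let $(X,\mu)$ be a probability space, let $1\le p<\infty$, and let $E=L^p(X,\mu)$, with complex scalars. Write $\mathbb T$ for the unit circle and
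$$\operatorname{Av}_N u_n=\frac1N\sum_{n=1}^N u_n .$$
A *Dunford–Schwartz operator* is a linear contraction of $L^1$ that also contracts $L^\infty$, and hence every $L^p$.

Let $T_0,\dots,T_a$ be Dunford–Schwartz operators and $A_0,\dots,A_{a-1}$ bounded operators on $E$. We call this a *chain of length $a$*, and put
$$B_n=A_{a-1}T_{a-1}^n\cdots A_1T_1^nA_0T_0^n,\qquad S_n=T_a^nB_n .$$
Throughout, chains satisfy the two conditions of [EK2].

**(A1)** For all $f\in E$, $0\le j<a$ and $\varepsilon>0$ there is a decomposition $E=\mathcal U\oplus\mathcal R$ with $\dim\mathcal U<\infty$ such that $\|P_{\mathcal R}A_jT_j^nf\|_\infty\le\varepsilon$ for all $n\ge1$. Here $P_{\mathcal R}$ is the projection onto $\mathcal R$ along $\mathcal U$.

**(A2)** There is $C>0$ such that $\|A_jT_j^ng\|_\infty\le C\|g\|_\infty$ for all $g\in L^\infty$, $1\le j<a$ and $n\ge1$.

As in [EK2], the projections in (A1) are taken to be bounded. Section 4.3 shows that this convention is immaterial.

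Let $E_r$ be the closed span of the eigenvectors of $T_0$ with eigenvalues in $\mathbb T$. The space of *stable vectors* is
$$E_s=\{f\in E:\ \operatorname{Av}_N|\varphi(T_0^nf)|\to0\text{ for all }\varphi\in E'\}.$$
For $p=2$ and $\lambda\in\mathbb T$, let $P^{(j)}_\lambda$ be the mean ergodic projection of $\bar\lambda T_j$.

**Theorem.** *Let $a\ge1$ and assume (A1) and (A2).*

1. *If $f\in E_s$, then $\operatorname{Av}_N|S_nf|\to0$ almost everywhere.*
2. *For all $f\in E$ and $\zeta\in\mathbb T$, the limit $L^\zeta f=\lim_N\operatorname{Av}_N\zeta^nS_nf$ exists almost everywhere.*
3. *If $p=2$, then*
$$L^\zeta f=\sum_{\substack{\lambda_0,\dots,\lambda_a\in\mathbb T\\ \zeta\lambda_0\cdots\lambda_a=1}}P^{(a)}_{\lambda_a}A_{a-1}P^{(a-1)}_{\lambda_{a-1}}\cdots A_0P^{(0)}_{\lambda_0}f. \tag{1.1}$$

Only eigenvalues contribute to (1.1). The sum has the meaning given to it in [EK1]: it is the norm limit of the partial sums over $\lambda_j\in F_j$, along the net of tuples $F=(F_0,\dots,F_a)$ of finite subsets of $\mathbb T$, ordered by inclusion.

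### Known results

Eisner and Kunszenti-Kovács [EK2, Theorem 1] proved part 1, and parts 2 and 3 for $p=2$, $\zeta=1$ and $f\in E_r$. They assumed in addition that $X$ is a Borel probability space and that the fixed spaces of $|T_1|,\dots,|T_a|$ consist of the constants. The formula for the limit is quoted there from their norm convergence theorem [EK1, Theorem 3].

As printed in [EK2], the formula keeps the indexing of [EK1] and so omits $\lambda_0$ and the factor $A_0P^{(0)}_{\lambda_0}$. This is a misprint, as the case $A_0=0$ shows, and (1.1) is the intended formula.

Kunszenti-Kovács treated multiparameter averages of Koopman operators in [K1]. In [K2, Theorem 1.1] he proved multiparameter convergence for all Dunford–Schwartz operators and all $p$, with no condition on fixed spaces. His proof is the most concise earlier one that I know.

All three papers use iterated splitting. Condition (A1) is applied repeatedly to build a tree of functions, with error tolerances depending on the earlier choices. This is done once for $E_s$ and again for $E_r$. For $E_r$, the functions in the tree are further split into stable and reversible parts. The resulting products of coefficients are shown to be almost periodic, and a weighted pointwise ergodic theorem, such as that of [CLO], is applied.

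### What is new

The convergence statements above are thus known. The contribution of this paper is the proof, which rests on the estimate
$$\Big\|\sup_n|B_nf|\Big\|_p\le K\|f\|_p. \tag{1.2}$$

The remark closing Section 4 of [EK2] observes, for $a=1$, that convergence on eigenvectors is immediate, but that "due to the lack of a Banach principle" it is unclear how to pass to $E_r$. Estimate (1.2) supplies that principle and replaces the whole construction for $E_r$. The inequality from which we derive (1.2) also settles $E_s$, by one truncation. As a by-product we obtain a maximal inequality for entangled averages, which to my knowledge is new under these hypotheses.

Several ingredients are borrowed. The expansion (3.3) and the approximation by bounded functions appear in [EK2]. Shortening the chain on an eigenvector is the device used for norm convergence in [EK1]. An integrable supremum is the hypothesis of the ergodic theorems of Maker [M] and Breiman [B]. O'Brien [O] recently applied a noncommutative version of Breiman's theorem to averages of $T^nRS^nx$, under assumptions on $S$ that make its iterates, or those of a power of $S$, converge. No result from these papers is assumed below.

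## 2. Classical tools

We use the following textbook facts about a Dunford–Schwartz operator $T$. All of them are also used in the earlier proofs.

* **Linear modulus** [Kr, §4.1]. There is a positive Dunford–Schwartz operator $|T|$ with $|T^ng|\le|T|^n|g|$ for all $g\in L^1$ and $n\ge1$. Note that $|T|^n\mathbf 1\le\mathbf 1$.

* **Dunford–Schwartz theorem** [DS, §VIII.6]. For $g\in L^1$, the averages $\operatorname{Av}_NT^ng$ converge almost everywhere. Applying this to $|T|$ and using Fatou's lemma gives
$$\int\lim_N\operatorname{Av}_N|T|^ng\,d\mu\le\|g\|_1\qquad(0\le g\in L^1). \tag{2.1}$$

* **Jacobs–de Leeuw–Glicksberg decomposition** [EFHN, Chapter 16]. We have $E=E_r\oplus E_s$.

* **Mean ergodic theorem** [EFHN, Chapter 8], needed only for part 3. On $L^2$, the averages $\operatorname{Av}_N(\bar\lambda T)^n$ converge strongly to the orthogonal projection onto $\ker(\lambda-T)$, for each $\lambda\in\mathbb T$. This limit annihilates the other unimodular eigenspaces, so these eigenspaces are mutually orthogonal.

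## 3. The proof

All inductions are on the length of the chain. They start at $a=0$, where (A1) and (A2) are empty, $B_n=I$ and $S_n=T_0^n$.

For $a\ge1$, a tilde refers to the chain obtained by deleting $T_0$ and $A_0$. This chain again satisfies (A1) and (A2), and
$$B_n=\tilde B_nA_0T_0^n,\qquad S_n=\tilde S_nA_0T_0^n. \tag{3.1}$$
Inequalities between functions hold almost everywhere.

**Lemma.** *For every $f\in E$, the function $f^*=\sup_n|B_nf|$ belongs to $E$. Moreover, if $a\ge1$ and $\varepsilon>0$, there are $0\le h\in E$ and numbers $w_n\in[0,1]$ such that*
$$|B_nf|\le\varepsilon+w_nh\qquad(n\ge1), \tag{3.2}$$
*and such that $\operatorname{Av}_Nw_n\to0$ if $f\in E_s$.*

*Proof.* For $a=0$ we have $f^*=|f|$. Let $a\ge1$. Apply (A1) with $j=0$ and choose a basis $g_1,\dots,g_d$ of $\mathcal U$. This gives $\varphi_1,\dots,\varphi_d\in E'$, the coordinates of the operator $(I-P_{\mathcal R})A_0$, with
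$$A_0T_0^nf=\sum_{i=1}^d\varphi_i(T_0^nf)\,g_i+r_n,\qquad\|r_n\|_\infty\le\varepsilon/C^{a-1}. \tag{3.3}$$
Apply $\tilde B_n$. Since $\|\tilde B_nr_n\|_\infty\le\varepsilon$ by (A2), we obtain (3.2) with
$$w_n=\sum_{i=1}^d|\varphi_i(T_0^nf)|,\qquad h=\sum_{i=1}^d\sup_m|\tilde B_mg_i| .$$
By induction, $h\in E$. The sequence $(w_n)$ is bounded, so after rescaling $w_n$ and $h$ we may assume $w_n\le1$. Then $f^*\le\varepsilon+h\in E$. If $f\in E_s$, then $\operatorname{Av}_Nw_n\to0$ by the definition of $E_s$. ∎

By the Lemma, the continuous seminorms $f\mapsto\|\max_{n\le m}|B_nf|\|_p$, $m\ge1$, are pointwise bounded on $E$. The uniform boundedness principle and monotone convergence now give (1.2).

Put
$$Df=\limsup_N\operatorname{Av}_N|S_nf|.$$
Since $|S_nf|\le|T_a|^nf^*$, it follows from (2.1) and (1.2) that
$$\int Df\,d\mu\le\|f^*\|_1\le K\|f\|_p. \tag{3.4}$$

### Proof of part 1

Let $f\in E_s$ and $\varepsilon>0$, and take $h$ and $w_n$ from the Lemma. For $M>0$ we have $w_nh\le Mw_n+(h-M)^+$. Hence
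$$|S_nf|\le|T_a|^n|B_nf|\le\varepsilon+Mw_n+|T_a|^n(h-M)^+ .$$
Average over $n$. Since $\operatorname{Av}_Nw_n\to0$, inequality (2.1) gives
$$\int Df\,d\mu\le\varepsilon+\|(h-M)^+\|_1 .$$
Letting $M\to\infty$ and then $\varepsilon\to0$ shows that $Df=0$ almost everywhere. ∎

### Proof of part 2

We use induction, for all $\zeta$ at once. For $a=0$ the claim is the Dunford–Schwartz theorem for $\zeta T_0$.

Let $a\ge1$, and let $G$ be the linear space of those $f\in E$ for which $\operatorname{Av}_N\zeta^nS_nf$ converges almost everywhere. By part 1, $G$ contains $E_s$. If $T_0f=\lambda f$ with $\lambda\in\mathbb T$, then (3.1) gives
$$\zeta^nS_nf=(\zeta\lambda)^n\tilde S_nA_0f, \tag{3.5}$$
so $f\in G$ by induction. As $E=E_r\oplus E_s$, the space $G$ is dense.

For any $f\in E$ and $g\in G$,
$$\limsup_{N,N'\to\infty}\big|\operatorname{Av}_N\zeta^nS_nf-\operatorname{Av}_{N'}\zeta^nS_nf\big|\le2D(f-g).$$
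By (3.4), the integral of the left side is at most $2K\|f-g\|_p$, which can be made arbitrarily small. So the left side vanishes almost everywhere, and $f\in G$. ∎

### Proof of part 3

Let $L_F^\zeta$ be the operator given by the partial sum of (1.1) over $\lambda_j\in F_j$. We must show that $L_F^\zeta\to L^\zeta$ strongly.

First, these operators are uniformly bounded. Each $Q_j=\sum_{\lambda\in F_j}P^{(j)}_\lambda$ is an orthogonal projection, and $T_j^nQ_j=\sum_{\lambda\in F_j}\lambda^nP^{(j)}_\lambda$. Multiplying out these finite sums gives
$$L_F^\zeta=\lim_N\operatorname{Av}_N\,\zeta^n(T_a^nQ_a)A_{a-1}\cdots A_0(T_0^nQ_0).$$
Hence $\|L_F^\zeta\|\le\prod_j\|A_j\|$. By Fatou's lemma, $L^\zeta$ satisfies the same bound.

Now use induction. For $a=0$ we have $L_F^\zeta=P^{(0)}_{\bar\zeta}=L^\zeta$ as soon as $\bar\zeta\in F_0$. For $a\ge1$, the uniform bound reduces the claim to stable vectors and eigenvectors.

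If $f\in E_s$, then $L^\zeta f=0$ by part 1. Also $L_F^\zeta f=0$, because for all $\lambda\in\mathbb T$ and $\varphi\in E'$,
$$|\varphi(P^{(0)}_\lambda f)|\le\lim_N\operatorname{Av}_N|\varphi(T_0^nf)|=0 .$$

If $T_0f=\lambda f$ with $\lambda\in\mathbb T$, then once $\lambda\in F_0$ we have
$$L_F^\zeta f=\tilde L^{\zeta\lambda}_{(F_1,\dots,F_a)}A_0f\longrightarrow\tilde L^{\zeta\lambda}A_0f=L^\zeta f,$$
by induction and (3.5). ∎

This completes the proof of the Theorem.

## 4. Complements

### 4.1. A maximal inequality

**Corollary.** *Let $\mathcal Mf=\sup_N\operatorname{Av}_N|S_nf|$, and let $K$ be as in (1.2). If $p>1$, then*
$$\|\mathcal Mf\|_p\le\frac{p}{p-1}K\|f\|_p .$$
*If $p=1$, then $\mu\{\mathcal Mf>t\}\le K\|f\|_1/t$ for all $t>0$.*

*Proof.* For $g\ge0$ put $\mathcal M_0g=\sup_N\operatorname{Av}_N|T_a|^ng$. The classical maximal ergodic inequalities [Kr, §1.6] state that $\mu\{\mathcal M_0g>t\}\le\|g\|_1/t$, and that $\|\mathcal M_0g\|_p\le\frac p{p-1}\|g\|_p$ for $p>1$. Now use $\mathcal Mf\le\mathcal M_0f^*$ and (1.2). ∎

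### 4.2. Several parameters

The same proof gives the multiparameter theorem [K2, Theorem 1.1]. Fix a map $\alpha:\{0,\dots,a\}\to\{1,\dots,k\}$. For $n\in\mathbb N^k$, read $T_j^n$ as $T_j^{n_{\alpha(j)}}$, and likewise for $|T_j|^n$. Let $\operatorname{Av}_N$ be the average over $\{1,\dots,N\}^k$. For $\zeta\in\mathbb T^k$, put $\zeta^n=\prod_i\zeta_i^{n_i}$.

The Theorem then holds with the constraint in (1.1) replaced by
$$\zeta_i\prod_{j:\,\alpha(j)=i}\lambda_j=1\qquad(1\le i\le k).$$

Indeed, $w_n$ and $|T_a|^ng$ each depend on one coordinate of $n$, so their averages are ordinary Cesàro averages. The Lemma, (3.4) and part 1 are therefore unchanged. In parts 2 and 3, the case $a=0$ follows from
$$\operatorname{Av}_N\zeta^nT_0^nf=\prod_{i\ne\alpha(0)}\Big(\frac1N\sum_{m=1}^N\zeta_i^m\Big)\cdot\frac1N\sum_{m=1}^N(\zeta_{\alpha(0)}T_0)^mf .$$
In the induction steps, $\zeta\lambda$ means $\zeta$ with its coordinate $\alpha(0)$ multiplied by $\lambda$. Nothing else changes.

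### 4.3. The projections in (A1) need not be bounded

Condition (A1) was used only in the Lemma. Suppose we know only that
$$v_n:=A_0T_0^nf=u_n+r_n,\qquad u_n\in\mathcal U,\quad r_n\in W:=\{r:\|r\|_\infty\le\delta\},$$
where $\dim\mathcal U<\infty$ and $\delta=\varepsilon/(2C^{a-1})$. Then $R=\sup_n\|u_n\|_p$ is finite.

Let $y_n$ be a point of $\mathcal U\cap W$ nearest to $u_n$ in $E$, and put $t_n=\|u_n-y_n\|_p\le R$. In the decomposition
$$v_n=(u_n-y_n)+(r_n+y_n),$$
the second term has $L^\infty$ norm at most $2\delta$, and the coordinates of the first in a basis of $\mathcal U$ are $O(t_n)$. So this decomposition can replace (3.3), provided that $\operatorname{Av}_Nt_n\to0$ when $f\in E_s$.

To check this, fix $\eta>0$. The set
$$Z=\{u\in\mathcal U:\ \|u\|_p\le R,\ \operatorname{dist}(u,\mathcal U\cap W)\ge\eta\}$$
is compact and disjoint from the symmetric, weakly closed set $W$. Hence $Z+W$ is weakly closed and omits $0$. There are therefore $\psi_1,\dots,\psi_m\in E'$ with $\sum_i|\psi_i|\ge1$ on $Z+W$. Since $v_n\in Z+W$ whenever $t_n\ge\eta$, we get
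$$t_n\le\eta+R\sum_i|\psi_i(A_0T_0^nf)| .$$
For $f\in E_s$ this gives $\limsup_N\operatorname{Av}_Nt_n\le\eta$, and $\eta$ was arbitrary.
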